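# A variational proof of the convexity property for real orbits in the complex crown

Claude

*Autonomous unpublished manuscript*

## Introduction

Convex hulls of Weyl group orbits govern several decompositions of a real semisimple Lie group $G$. This note concerns a result of this kind, due to Krötz [10], about $G$-orbits in the complexification $X_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$ of a Riemannian symmetric space $X=G/K$ of the non-compact type. We give a short direct proof.

The model for our argument comes from the real situation. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be a Cartan decomposition, $\mathfrak a\subseteq\mathfrak p$ a maximal abelian subspace and $\mathcal W$ the Weyl group. For $Y\in\mathfrak a$ put $\operatorname{co}(Y)=\operatorname{conv}(\mathcal WY)$. By *Kostant's linear convexity theorem* [9], the orthogonal projection $\operatorname{pr}:\mathfrak p\to\mathfrak a$ satisfies
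$$\operatorname{pr}(\operatorname{Ad}(K)Y)=\operatorname{co}(Y).\tag{1}$$
The inclusion "$\subseteq$" has a well-known variational proof. One maximizes a linear function on the orbit, and the first order condition says that two elements of $\mathfrak p$ commute. We shall see that a proof of the same shape works in $X_{\mathbb C}$.

Let $\Sigma$ be the restricted root system, $A=\exp\mathfrak a$, and
$$\Omega=\{Y\in\mathfrak a:(\forall\alpha\in\Sigma)\ |\alpha(Y)|<\pi/2\}.$$
With $x_o$ the base point of $X_{\mathbb C}$, the *complex crown* of $X$ is $\Xi=G\exp(i\Omega).x_o$ (cf. [1]). Write $X_{\mathbb C,s}$ for the union of the closed $K_{\mathbb C}$-orbits in $X_{\mathbb C}$. The result in question is the following (cf. Theorem 2.1 and Corollary 2.2 below).

**Theorem 1** (Krötz [10]). *For every $Y\in\Omega$,*
$$G\exp(iY).x_o\cap X_{\mathbb C,s}\subseteq K_{\mathbb C}A\exp(i\operatorname{co}(Y)).x_o .$$
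*Hence $\Xi\cap X_{\mathbb C,s}\subseteq K_{\mathbb C}A\exp(i\Omega).x_o$.*

Krötz and Otto [11] proved this for $\mathrm{Sl}(2,\mathbb R)$ and $\mathrm{SO}_e(1,n)$ and conjectured it in general. For special linear groups the underlying eigenvalue inequality goes back to Horn and Steinberg [7] (see Section 3). The only general proof we know of is the one in [10]. It continues spherical functions holomorphically to two different domains and compares two estimates for large spectral parameter. The upper estimate rests on the complex convexity theorem of Gindikin and Krötz [4]. The lower one rests on Harish-Chandra's expansion and the $c$-function. The comparison also needs the structure of the quotient $X_{\mathbb C}/\!/K_{\mathbb C}$.

Our method uses none of these. Write points of $X_{\mathbb C}$ as $\exp(U)\exp(iV).x_o$ with $U,V\in\mathfrak p$. On a closed $K_{\mathbb C}$-orbit we minimize $\frac12|U|^2+f(V)$, where $f$ is a convex penalty for leaving $\operatorname{conv}(\operatorname{Ad}(K)Y)$. The first order condition is
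$$\tan(\operatorname{ad}V)\,U=\tanh(\operatorname{ad}U)\,\nabla f(V).\tag{2}$$
The two sides of (2) have inner products of opposite sign with $[U,\nabla f(V)]$. This forces $[U,V]=0$, and a commuting pair can be conjugated into $\mathfrak a$. Apart from basic structure theory, the proof needs only the formula for the differential of $\exp$. Singular elements and non-closed orbits require no separate treatment.

The same argument applies directly to functions on the crown (cf. Theorem 2.3.1 below).

**Theorem 2.** *A $K$-invariant holomorphic function on $\Xi$ takes each of its values on $A\exp(i\Omega).x_o$.*

Several ideas in the proof are borrowed. Finding good points on closed orbits by minimization is the method of Kempf and Ness [8]; see also [2]. The use of convex invariant functions of $V$ was suggested by the plurisubharmonic functions of Burns, Halverscheid and Hind [3]. The quadratic penalty is a standard device of optimization (cf. [13]). Lemmas 1.2.1, 1.2.2 and 1.3.1(1) are known, and we include their short proofs. The step that we have not found in the literature is Proposition 2.1.1, that is, equation (2) and its consequence.

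## 1. Basic facts on invariant convexity and complex crowns

After fixing notation we recall two facts about convexity in $\mathfrak p$. We then compute the infinitesimal action of $i\mathfrak k$ in coordinates on $\Xi$.

### 1.1. Notation

Let $\mathfrak g$ be a real semisimple Lie algebra with Cartan involution $\theta$ and Killing form $B$. We use the inner product $\langle Z_1,Z_2\rangle=-B(Z_1,\theta Z_2)$ and its norm $|\cdot|$. Let $G_{\mathbb C}$ be simply connected with Lie algebra $\mathfrak g_{\mathbb C}$. Its analytic subgroups with Lie algebras $\mathfrak g,\mathfrak k,\mathfrak k_{\mathbb C},\mathfrak a,\mathfrak a_{\mathbb C}$ are denoted by $G,K,K_{\mathbb C},A,A_{\mathbb C}$.

The following standard facts can be found in [6].

- $G=\exp(\mathfrak p)K$, and $K$ is compact.
- Two commuting elements of $\mathfrak p$ can be moved into $\mathfrak a$ by a single element of $K$.
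- For $Y\in\mathfrak a$ one has $\operatorname{Ad}(K)Y\cap\mathfrak a=\mathcal WY$. If $Y$ is regular, its centralizer in $\mathfrak p$ is $\mathfrak a$.
- The root space decomposition $\mathfrak g=\mathfrak z_{\mathfrak g}(\mathfrak a)\oplus\bigoplus_{\alpha\in\Sigma}\mathfrak g^\alpha$ is orthogonal, and $\mathcal W=N_K(\mathfrak a)/Z_K(\mathfrak a)$ contains the root reflections $s_\alpha$.

For $U\in\mathfrak p$ the operator $\operatorname{ad}U$ is symmetric and interchanges $\mathfrak k$ and $\mathfrak p$. Real functions of $\operatorname{ad}U$ are therefore symmetric. Even functions preserve $\mathfrak k$ and $\mathfrak p$, and odd functions interchange them. In terms of the operator norm we set
$$\widehat\Omega=\operatorname{Ad}(K)\Omega=\{V\in\mathfrak p:\|\operatorname{ad}V\|<\pi/2\}.$$
This set is open, convex and $K$-invariant.

Let $P:X_{\mathbb C}\to X_{\mathbb C}/\!/K_{\mathbb C}$ be the categorical quotient. We use only that its fibers are closed and $K_{\mathbb C}$-invariant. As in [10], for $\omega\subseteq\Omega$ we put
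$$T(\omega)=A\exp(i\omega),\qquad X_{\mathbb C,\omega}=K_{\mathbb C}T(\omega).x_o,\qquad \widehat X_{\mathbb C,\omega}=P^{-1}\bigl(P(T(\omega).x_o)\bigr).$$
The union $X_{\mathbb C,s}$ of the closed orbits is known to equal $K_{\mathbb C}A_{\mathbb C}.x_o$ (cf. [14]), so Theorem 1 may be read with either description.

### 1.2. Invariant convex sets and functions

The first lemma is a form of the easy inclusion in (1).

**Lemma 1.2.1.** *Let $Y\in\mathfrak a$ and $Q=\operatorname{conv}(\operatorname{Ad}(K)Y)$. Then $Q\cap\mathfrak a\subseteq\operatorname{co}(Y)$.*

*Proof.* Let $H\in\mathfrak a$ be regular and let $V$ maximize $\langle H,\cdot\rangle$ on $\operatorname{Ad}(K)Y$. Then $0=\langle H,[V,\xi]\rangle=\langle[V,H],\xi\rangle$ for all $\xi\in\mathfrak k$. So $[V,H]=0$, and $V\in\mathcal WY$. Hence every $Z\in Q$ satisfies $\langle H,Z\rangle\le\max_{w\in\mathcal W}\langle H,wY\rangle$. By continuity this holds for all $H\in\mathfrak a$. For $Z\in\mathfrak a$ these inequalities define $\operatorname{co}(Y)$. ∎

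The second lemma is a familiar property of gradients of invariant functions; see [5] for related commutation principles.

**Lemma 1.2.2.** *Let $f:\mathfrak p\to\mathbb R$ be convex, differentiable and $K$-invariant. Let $V\in\widehat\Omega$ and $W=\nabla f(V)$. Then $[V,W]=0$ and*
$$(\forall Z\in\mathfrak g)\qquad\langle\tan(\operatorname{ad}V)Z,[W,Z]\rangle\ge0 .$$

*Proof.* Invariance gives $0=\langle W,[V,\xi]\rangle=\langle[V,W],\xi\rangle$ for all $\xi\in\mathfrak k$, so $[V,W]=0$. After conjugating by $K$ we may assume that $V,W\in\mathfrak a$. For $\alpha\in\Sigma$, invariance and convexity give
$$0=f(s_\alpha V)-f(V)\ge\langle W,s_\alpha V-V\rangle=-2\alpha(V)\alpha(W)/|\alpha|^2 .$$
Since $|\alpha(V)|<\pi/2$, it follows that $\tan(\alpha(V))\,\alpha(W)\ge0$. If $Z_\alpha$ denotes the $\mathfrak g^\alpha$-component of $Z$, the inner product in question is $\sum_{\alpha\in\Sigma}\tan(\alpha(V))\,\alpha(W)\,|Z_\alpha|^2$. ∎

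We shall apply this to positive multiples of $\operatorname{dist}(\cdot,Q)^2$. Recall that the squared distance to a non-empty closed convex subset $Q$ of a Euclidean space is convex and differentiable. Its gradient at $V$ is $2(V-q)$, where $q$ is the point of $Q$ nearest to $V$.

### 1.3. Coordinates on the crown

Define
$$\Phi:\mathfrak p\times\mathfrak p\to X_{\mathbb C},\qquad \Phi(U,V)=\exp(U)\exp(iV).x_o .$$
This map is $K$-equivariant. From $G=\exp(\mathfrak p)K$ we obtain
$$G\exp(iY).x_o=\Phi(\mathfrak p\times\operatorname{Ad}(K)Y),\qquad \Xi=\Phi(\mathfrak p\times\widehat\Omega).\tag{1.3.1}$$
The first assertion of the next lemma is due to Akhiezer and Gindikin [1].

**Lemma 1.3.1.** *Let $(U,V)\in\mathfrak p\times\widehat\Omega$, and put $u=\operatorname{ad}U$ and $v=\operatorname{ad}V$.*

1. *$\Phi$ is a local diffeomorphism at $(U,V)$.*
2. *For $\xi\in\mathfrak k$ and small real $t$, let $(U_t,V_t)$ be the smooth curve through $(U,V)$ with $\Phi(U_t,V_t)=\exp(it\xi).\Phi(U,V)$. For every $W\in\mathfrak p$ with $[V,W]=0$, its velocity $(\dot U,\dot V)$ at $t=0$ satisfies*
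$$\langle\dot U,U\rangle=\langle\xi,\cosh(u)\tan(v)U\rangle,\qquad \langle\dot V,W\rangle=-\langle\xi,\sinh(u)W\rangle .$$

*Proof.* Put $h=\exp(U)\exp(iV)$, and use translation by $h$ to identify $\mathfrak p_{\mathbb C}$ with the tangent space at $h.x_o$. The velocity of a curve $h_t.x_o$ with $h_0=h$ is then the $\mathfrak p_{\mathbb C}$-component of $h^{-1}\dot h\in\mathfrak k_{\mathbb C}\oplus\mathfrak p_{\mathbb C}$.

(1) Let $h_t=\exp(U+t\dot U)\exp(i(V+t\dot V))$ with arbitrary $\dot U,\dot V\in\mathfrak p$. The formula for the differential of $\exp$ gives
$$h^{-1}\dot h=e^{-iv}\,\frac{1-e^{-u}}{u}\,\dot U+\frac{1-e^{-iv}}{v}\,\dot V .$$
Its $\mathfrak p_{\mathbb C}$-component consists of the terms of even total degree in $u$ and $v$. Thus
$$d\Phi(\dot U,\dot V)=\cos(v)\frac{\sinh u}{u}\dot U+i\Bigl(\frac{\sin v}{v}\dot V+\sin(v)\frac{\cosh u-1}{u}\dot U\Bigr).\tag{1.3.2}$$
As $\|v\|<\pi/2$, the operators $\cos v$, $\frac{\sinh u}{u}$ and $\frac{\sin v}{v}$ are invertible on $\mathfrak p$. The real part of (1.3.2) therefore determines $\dot U$, and the imaginary part then determines $\dot V$. So $d\Phi$ is injective, and it is bijective for reasons of dimension.

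(2) For $h_t=\exp(it\xi)h$ we have $h^{-1}\dot h=ie^{-iv}e^{-u}\xi$. Since $\xi\in\mathfrak k$, we now keep the terms of odd total degree, and find
$$d\Phi(\dot U,\dot V)=\sin(v)\cosh(u)\xi-i\cos(v)\sinh(u)\xi .\tag{1.3.3}$$
Equate (1.3.2) and (1.3.3). Pairing the real parts with $\cos(v)^{-1}U$ and using $uU=0$ gives the first formula. Pairing the imaginary parts with $W$ and using $vW=0$ gives the second. ∎

## 2. The convexity theorem

We prove the theorem in a form that covers closed and non-closed orbits at once. The inclusions (2.1) and (2.2) are the two assertions of [10, Theorem 2.1].

**Theorem 2.1.** *Let $Y\in\Omega$. Every closed $K_{\mathbb C}$-invariant subset $C\subseteq X_{\mathbb C}$ that meets $G\exp(iY).x_o$ also meets $T(\operatorname{co}(Y)).x_o$. In particular,*
$$G\exp(iY).x_o\cap X_{\mathbb C,s}\subseteq X_{\mathbb C,\operatorname{co}(Y)}\tag{2.1}$$
*and*
$$G\exp(iY).x_o\subseteq\widehat X_{\mathbb C,\operatorname{co}(Y)} .\tag{2.2}$$

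Since $\operatorname{co}(Y)\subseteq\Omega$ for $Y\in\Omega$, the theorem has the following consequence.

**Corollary 2.2.** *One has $\Xi\cap X_{\mathbb C,s}\subseteq X_{\mathbb C,\Omega}$ and $\Xi\subseteq\widehat X_{\mathbb C,\Omega}$.* ∎

The proof has two steps. We first show that minimizers of suitable functions are commuting pairs, and then we produce such minimizers.

### 2.1. Minimizers commute

**Proposition 2.1.1.** *Let $C\subseteq X_{\mathbb C}$ be $K_{\mathbb C}$-invariant, and let $f:\mathfrak p\to\mathbb R$ be convex, differentiable and $K$-invariant. If $(U,V)\in\mathfrak p\times\widehat\Omega$ is a local minimizer of $\frac12|U|^2+f(V)$ on $\Phi^{-1}(C)$, then $[U,V]=0$.*

*Proof.* Put $u=\operatorname{ad}U$, $v=\operatorname{ad}V$ and $W=\nabla f(V)$. By Lemma 1.2.2 we have $[V,W]=0$. For each $\xi\in\mathfrak k$ the curve $(U_t,V_t)$ of Lemma 1.3.1 lies in $\Phi^{-1}(C)$. Minimality therefore gives
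$$0=\langle\dot U,U\rangle+\langle\dot V,W\rangle=\bigl\langle\xi,\ \cosh(u)\tan(v)U-\sinh(u)W\bigr\rangle .$$
The second argument of the last inner product lies in $\mathfrak k$, so it vanishes. Applying $\cosh(u)^{-1}$ we obtain
$$\tan(v)U=\tanh(u)W .\tag{2.1.1}$$
Now pair both sides with $uW=-[W,U]$:
$$-\langle\tan(v)U,[W,U]\rangle=\langle W,u\tanh(u)W\rangle .$$
The left side is $\le0$ by Lemma 1.2.2. Since $x\tanh x>0$ for real $x\ne0$, the right side is $>0$ unless $uW=0$. Hence $uW=0$, and (2.1.1) becomes $\tan(v)U=0$. The only zero of $\tan$ in $(-\pi/2,\pi/2)$ is $0$, so $vU=0$. ∎

### 2.2. Proof of Theorem 2.1

Let $Q=\operatorname{conv}(\operatorname{Ad}(K)Y)$. This is a compact, convex, $K$-invariant subset of $\widehat\Omega$. By the hypothesis and (1.3.1), the closed set $\Phi^{-1}(C)$ contains a pair $(U_0,V_0)$ with $V_0\in Q$. For $n\ge1$ define
$$F_n(U,V)=\tfrac12|U|^2+n\operatorname{dist}(V,Q)^2 .$$
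The sublevel sets of $F_n$ are compact, so $F_n$ attains its minimum on $\Phi^{-1}(C)$ at some $(U_n,V_n)$. Comparison with $(U_0,V_0)$ gives
$$\tfrac12|U_n|^2+n\operatorname{dist}(V_n,Q)^2\le\tfrac12|U_0|^2 .$$
Thus $(U_n)$ is bounded and $\operatorname{dist}(V_n,Q)\to0$. For large $n$ we then have $V_n\in\widehat\Omega$, and Proposition 2.1.1 yields $[U_n,V_n]=0$.

A subsequence of $(U_n,V_n)$ converges to a pair $(U,V)\in\Phi^{-1}(C)$ with $[U,V]=0$ and $V\in Q$. Both $C$ and $Q$ are $K$-invariant, so after conjugating by $K$ we may assume that $U,V\in\mathfrak a$. Then $V\in\operatorname{co}(Y)$ by Lemma 1.2.1, and therefore
$$\exp(U)\exp(iV).x_o\in C\cap T(\operatorname{co}(Y)).x_o .$$

Finally, let $z\in G\exp(iY).x_o$. If $z\in X_{\mathbb C,s}$, the choice $C=K_{\mathbb C}.z$ gives (2.1). For arbitrary $z$, the choice $C=P^{-1}(P(z))$ gives (2.2). ∎

### 2.3. Applications

The proof moves points only a short way along $K_{\mathbb C}$-orbits. It therefore applies to functions that are defined only on $\Xi$, which is open by (1.3.1) and Lemma 1.3.1(1).

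**Theorem 2.3.1.** *Let $\varphi$ be a $K$-invariant holomorphic function on $\Xi$, and let $Y\in\Omega$. Then*
$$\varphi(G\exp(iY).x_o)\subseteq\varphi(T(\operatorname{co}(Y)).x_o).$$
*In particular, $\varphi(\Xi)=\varphi(T(\Omega).x_o)$.*

*Proof.* Let $C\subseteq\Xi$ be a level set of $\varphi$ that meets $G\exp(iY).x_o$. It is $K$-invariant. For $z\in C$ and $\xi\in\mathfrak k$, the function $\zeta\mapsto\varphi(\exp(\zeta\xi).z)$ is holomorphic near $0$ and constant for real $\zeta$. So $\exp(it\xi).z\in C$ for small $t$. This is the only property of $C$ used in Proposition 2.1.1.

Choose a compact neighborhood $Q'\subseteq\widehat\Omega$ of $Q$, and repeat Subsection 2.2 with the closed set $\Phi^{-1}(C)\cap(\mathfrak p\times Q')$ in place of $\Phi^{-1}(C)$. For large $n$ the point $V_n$ is interior to $Q'$, so $(U_n,V_n)$ is a local minimizer on $\Phi^{-1}(C)$. The rest of the argument is unchanged. ∎

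For example, Krötz and Stanton [12, §4] showed that a positive definite spherical function extends holomorphically to $\Xi$, and that the extension is bounded on $T(\Omega).x_o$ (see also [11, §5]). By Theorem 2.3.1 it is bounded on all of $\Xi$, which recovers [10, Theorem 2.3.1].

## 3. Examples: Matrices under congruence

Let $G=\mathrm{Sl}(n,\mathbb K)$ with $\mathbb K=\mathbb R$ or $\mathbb C$. For $\mathbb K=\mathbb R$, the space $X_{\mathbb C}$ consists of the symmetric matrices in $\mathrm{Sl}(n,\mathbb C)$, and $K_{\mathbb C}=\mathrm{SO}(n,\mathbb C)$. For $\mathbb K=\mathbb C$, both $X_{\mathbb C}$ and $K_{\mathbb C}$ are identified with $\mathrm{Sl}(n,\mathbb C)$.

In either case $G$ acts by $z\mapsto gzg^*$ and $K_{\mathbb C}$ acts by conjugation. We take for $\mathfrak a$ the real diagonal matrices of trace zero. Then $\Phi(U,V)=e^Ue^{2iV}e^U$, and a commuting pair $(U,V)$ gives a normal matrix.

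**Proposition 3.1.** *Let $Y=\operatorname{diag}(y_1,\dots,y_n)\in\mathfrak a$ satisfy $|y_j-y_k|<\pi$ for all $j,k$, and let $g\in\mathrm{Sl}(n,\mathbb K)$. Then the closure of the $K_{\mathbb C}$-conjugacy class of $ge^{iY}g^*$ contains a matrix*
$$\operatorname{diag}(r_1e^{i\vartheta_1},\dots,r_ne^{i\vartheta_n}),\qquad r_j>0,$$
*where $(\vartheta_1,\dots,\vartheta_n)$ is a convex combination of the permutations of $(y_1,\dots,y_n)$.*

*Proof.* Apply Theorem 2.1 to $\frac12Y\in\Omega$, taking this closure for $C$. ∎

The matrix $ge^{iY}g^*$ has the same eigenvalues as $g^*g\,e^{iY}$, whose unitary part is $e^{iY}$. The resulting majorization of the arguments of the eigenvalues is thus part of the theorem of Horn and Steinberg [7]; see also [15, Lemma 2.3].
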